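\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A Short Proof of the Optimal Bound on the\\
Combinatorial Complexity of Approximating Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How many faces does a polytope need in order to lie within Hausdorff distance
$\eps$ of a convex body of unit diameter in $\RE^d$? Arya, Arya, da Fonseca, and
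Mount proved that, for fixed $d$, a total of $O(1/\eps^{(d-1)/2})$ faces of all
dimensions is always enough. This is tight for the ball. We give a short and
elementary proof of their theorem.

We choose halfspaces greedily and then shift each one inward by an independent
random amount. The vertices are counted by one application of the Cauchy--Schwarz
inequality. The proof needs no Macbeath regions, Mahler volume, layers, or
witnesses and collectors. It also lowers the hidden constant from $d^{O(d^2)}$ to
$24^d\sqrt{d!}$ and gives a bound that is sensitive to surface area.
\end{abstract}

\section{Introduction} \label{s:intro}

Replacing a convex body by a nearby polytope is a basic step in many geometric
computations, and the cost of what follows depends on the size of that polytope.
Let $K \subset \RE^d$ be a convex body of unit diameter. A convex polytope is an
\emph{$\eps$-approximation} of $K$ if its Hausdorff distance from $K$ is at most
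$\eps$. We seek one of small \emph{combinatorial complexity}, defined as the
number of nonempty faces of all dimensions. Asymptotic notation hides factors that
depend only on $d$, except in expressions such as $2^{O(d)}$, where the constant
is absolute.

For a fixed, sufficiently smooth body, results of B\"or\"oczky~\cite{Bor00} give
complexity $O(1/\eps^{(d-1)/2})$ once $\eps$ is below a threshold that depends on
the body. We are concerned with \emph{uniform} bounds, in which neither the
constant nor the range of $\eps$ depends on $K$. The classical ones are
$O(1/\eps^{(d-1)/2})$ facets, due to Dudley~\cite{Dud74}, and
$O(1/\eps^{(d-1)/2})$ vertices, due to Bronshteyn and Ivanov~\cite{BrI76}. Both
are tight for the ball. Neither gives the same bound on the total complexity,
since a polytope with $n$ facets or $n$ vertices can have on the order of
$n^{\lfloor d/2\rfloor}$ faces.

Arya, da Fonseca, and Mount~\cite{AFM17} came within a polylogarithmic factor of
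the optimal total complexity, and Arya, Arya, da Fonseca, and Mount~\cite{AAFM22}
removed this factor. We give a new proof of the latter result, in the following
explicit form. Here $B$ is the Euclidean unit ball, and a polytope is
\emph{simple} if each vertex lies on exactly $d$ facets. The case $d=1$ is trivial,
so we assume $d \ge 2$ throughout.

\begin{theorem} \label{thm:main}
For every convex body $K \subset \RE^d$ of unit diameter and every
$0 < \eps \le 1$, there is a simple polytope $P$ with
$K \subseteq P \subseteq K + \eps B$ whose combinatorial complexity is at most
\[
    \frac{24^d \sqrt{d!}}{\eps^{(d-1)/2}}.
\]
\end{theorem}

The proof in~\cite{AAFM22}, which is the only earlier one we know, has several
stages. It relates caps of $K$ to caps of the polar body, uses the Mahler volume to
bound the number of Macbeath regions of each volume, sorts these regions into
layers of varying thickness, and applies the witness-collector method of Devillers
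\textit{et al.}~\cite{DGGT16}. Related work gives facet bounds that are sensitive
to surface area~\cite{AFM23} or volume~\cite{ArM23}, and a more direct count of
Macbeath regions from volume growth in the Hilbert geometry~\cite{AbM26}. Those
results bound the number of facets or the size of a cover, and not the number of
faces of all dimensions.

Our proof uses none of this machinery. From convexity it needs only textbook facts
about polytopes and surface area, which are stated in Section~\ref{s:prelim}. It
also makes progress on two questions raised in~\cite{AAFM22}. First, the
dependence on the dimension, reported there as $d^{O(d^2)}$, drops to
$2^{O(d)}\sqrt{d!}$, and this is the correct order for simple polytopes. Second,
the area-sensitive facet bound of~\cite{AFM23} extends to the total complexity.

\subsection*{Overview of Methods}

For a vertex $v$ of a simple polytope, let $D(v)$ be the absolute value of the
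determinant of the $d$ unit facet normals at $v$. If $V$ is the vertex set, the
Cauchy--Schwarz inequality gives
\begin{equation} \label{eq:cs}
    |V|^2 ~\le~ \Bigg(\sum_{v \in V} D(v)\Bigg)
                \Bigg(\sum_{v \in V} \frac{1}{D(v)}\Bigg).
\end{equation}
The first sum is always $O(1)$, because the normal cones of the vertices do not
overlap. So it is enough to find an approximation for which the second sum is
$O(1/\eps^{d-1})$.

To do this, we take an outer approximation $Q$ and move each bounding hyperplane
inward by a random distance of at most $\eps/2$. Each hyperplane then ranges over
a cap of $Q$. The probability that $d$ given hyperplanes meet in a vertex is an
integral with a Jacobian factor $D(v)/(\eps/2)^d$, and the weight $1/D(v)$ cancels
the determinant. For a suitable distribution of the shifts, the remaining
integrand, summed over all $d$-tuples, is at most a constant times the number of
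caps containing the point of integration. The expectation of the second sum is
therefore $O(1/\eps^d)$ times the total volume of the caps.

It remains to choose $Q$ so that this total volume is $O(\eps)$. We start from
$K+\eps B$ and cut off its boundary points greedily. Each cap is at most $2^d$
times as large as the piece removed by the corresponding cut, and these pieces are
disjoint subsets of a shell of volume $O(\eps)$.

Several of these ingredients have precedents. Covers by caps of small total volume
go back to Ewald, Larman, and Rogers~\cite{ELR70} and to B\'ar\'any and
Larman~\cite{BaL88}, who build them from Macbeath regions. Repeatedly cutting off
a far point is the idea of Kelley's cutting-plane method~\cite{Kel60} and of the
adaptive schemes studied by Kamenev~\cite{Kam93}. Random shifts of the constraints
have been used to analyze the simplex method~\cite{KeS06,BBHK25}. Summing over
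tuples to count the faces of a random polytope dates back to R\'enyi and
Sulanke~\cite{ReS63}, and determinants are used to estimate the volumes of normal
cones in, for example,~\cite{BDEHN14}. Finally, Eq.~\eqref{eq:cs} plays volume near
the body against volume in the space of normals. It takes the place of the
primal--polar tradeoff of~\cite{AAFM22}, and it resembles the tradeoff between
edge lengths and angles used for random polygons in~\cite{HLZ22}.

Section~\ref{s:prelim} fixes notation and bounds the first sum in
Eq.~\eqref{eq:cs}. Section~\ref{s:caps} gives the greedy construction.
Section~\ref{s:complexity} bounds the second sum and proves
Theorem~\ref{thm:main}, and Section~\ref{s:conclusion} lists some open problems.

\section{Geometric Preliminaries} \label{s:prelim}

A \emph{convex body} is a compact convex set with nonempty interior. We write
$\vol$ for volume and $\area$ for surface area. The volume of the unit ball is
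$\kappa_d = \pi^{d/2}/\Gamma(1+d/2)$. Since $\Gamma(1+s) \ge (s/e)^s$, we have
$d^d \kappa_d^2 \le (2\pi e)^d$.

\subsection{Heights and the Outer Shell}

Fix a convex body $K$ and $\eps > 0$, and set
\[
    K^+ ~=~ K + \eps B \qquad\text{and}\qquad \delta ~=~ \eps/2.
\]
For a unit vector $u$, let $h_K(u) = \max_{y \in K} \ang{u,y}$. The \emph{height
function} with normal $u$ is the affine function
\[
    \ell(x) ~=~ \frac{\ang{u,x} - h_K(u)}{\delta}.
\]
Every height function is at most $0$ on $K$. For every $x \in \bd K^+$, some
height function has $\ell(x) = 2$. Indeed, if $u$ is an outer unit normal of $K^+$
at $x$, then $\ang{u,x} = h_K(u) + \eps$.

We use two standard facts about surface area (see, e.g.,~\cite{Sch14}). It is
monotone under inclusion of convex bodies, and the derivative of $\vol(K+sB)$ with
respect to $s$ is $\area(K+sB)$. Together they give
\begin{equation} \label{eq:shell}
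    \vol(K^+ \setminus K) ~=~ \int_0^{\eps} \area(K + sB)\, ds
        ~\le~ \eps \cdot \area(K^+).
\end{equation}

\subsection{Vertices and Normal Cones}

Let $P = \{x : \ang{u_j,x} \le b_j \text{ for } 1 \le j \le m\}$ be bounded and
full-dimensional, where the $u_j$ are unit vectors. Recall that a point of $P$ is a
vertex if and only if the normals of the inequalities that are tight there span
$\RE^d$. Also, every nonempty face contains a vertex, and it is determined by the
set of inequalities that are tight on all of it.

Call the system of inequalities \emph{generic} if at most $d$ of them are tight at
any point. In that case $P$ is simple. At each vertex $v$, the set $I(v)$ of tight
indices has exactly $d$ elements, and
\[
    D(v) ~=~ \big|\det (u_i)_{i \in I(v)}\big| ~>~ 0.
\]
The following lemma reduces counting faces to counting vertices, and it bounds the
first sum in Eq.~\eqref{eq:cs}.

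\begin{lemma} \label{lem:normals}
If $P$ is given by a generic system and has vertex set $V$, then $P$ has at most
$2^d |V|$ nonempty faces, and $\sum_{v \in V} D(v) \le d!\, \kappa_d$.
\end{lemma}

\begin{proof}
A face containing the vertex $v$ is determined by a subset of $I(v)$, which proves
the first claim. For the second, consider the simplex
$T_v = \conv(\{0\} \cup \{u_i : i \in I(v)\})$. It lies in $B$ and has volume
$D(v)/d!$. An interior point $w$ of $T_v$ is a combination of these $d$ normals
with strictly positive coefficients, so $v$ is the unique point of $P$ that
maximizes $\ang{w,\cdot}$. Hence the simplices $T_v$ have disjoint interiors, and
their volumes sum to at most $\kappa_d$.
\end{proof}

\section{Volume of Caps} \label{s:caps}

In this section we construct an outer approximation whose caps have small total
volume. We will not need any estimate on the number of its facets.

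\begin{lemma} \label{lem:caps}
There are height functions $\ell_1, \ldots, \ell_m$ such that the set
$Q = \{x : \ell_j(x) \le 1 \text{ for all } j\}$ is contained in $K^+$, and its
caps $C_j = \{x \in Q : \ell_j(x) > 0\}$ satisfy
\[
    \sum_{j=1}^m \vol(C_j) ~\le~ 2^d \vol(K^+ \setminus K).
\]
\end{lemma}

\begin{proof}
Let $Q_0 = K^+$. For $j = 1, 2, \ldots$, as long as $Q_{j-1}$ meets $\bd K^+$,
choose any point $x_j \in Q_{j-1} \cap \bd K^+$ and a height function $\ell_j$
with $\ell_j(x_j) = 2$, and set
\[
    Q_j ~=~ \{x \in Q_{j-1} : \ell_j(x) \le 1\}.
\]
For $k > j$ we have $\ell_j(x_k) \le 1$, and so $\|x_k - x_j\| \ge \delta$. Since
$K^+$ is bounded, the process stops after some number $m$ of steps. At that time
$Q_m = Q \cap K^+$ misses $\bd K^+$, and hence so does $Q$. As $Q$ is convex and
contains $K$, it follows that $Q \subseteq K^+$ and $Q = Q_m$.

Let $y \in C_j$. Both $y$ and $x_j$ lie in the convex set $Q_{j-1}$, so their
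midpoint does too. The value of $\ell_j$ at the midpoint is
$(\ell_j(y)+2)/2 > 1$, so the midpoint is not in $Q_j$. Thus
\[
    \tfrac12 (C_j + x_j) ~\subseteq~ Q_{j-1} \setminus Q_j,
\]
which gives $\vol(C_j) \le 2^d \vol(Q_{j-1} \setminus Q_j)$. The sets
$Q_{j-1} \setminus Q_j$ are disjoint subsets of $K^+ \setminus K$, and the lemma
follows by summing over $j$.
\end{proof}

\section{Combinatorial Complexity} \label{s:complexity}

Lemma~\ref{lem:caps} gives no direct control over the faces of $Q$. We now show
that shifting its hyperplanes at random produces a polytope with few faces.

\subsection{Randomized Construction} \label{s:random}

Let $\ell_j$, $Q$, and $C_j$ be as in Lemma~\ref{lem:caps}, and let $u_j$ be the
normal of $\ell_j$. Choose $t_1, \ldots, t_m \in [0,1]$ independently, with
\[
    \Pr[t_j \le t] ~=~ t^d \qquad (0 \le t \le 1),
\]
and define
\[
    P ~=~ \{x : \ell_j(x) \le t_j \text{ for all } j\}.
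\]
For every outcome we have $K \subseteq P \subseteq Q \subseteq K^+$, so $P$ is an
$\eps$-approximation of $K$.

With probability one the system defining $P$ is generic. To see this, suppose that
the inequalities indexed by a set $J$ of size $d+1$ are tight at a common point.
Then $(t_j)_{j \in J}$ lies in the image of the affine map
$x \mapsto (\ell_j(x))_{j \in J}$ from $\RE^d$ to $\RE^{d+1}$, and this image has
measure zero.

Let $V$ be the vertex set of $P$. The next lemma bounds the second sum in
Eq.~\eqref{eq:cs}.

\begin{lemma} \label{lem:shift}
$\displaystyle \Ex\Bigg[\sum_{v \in V} \frac{1}{D(v)}\Bigg]
    ~\le~ \frac{d^{\,d-1}}{\delta^d} \sum_{j=1}^m \vol(C_j)$.
\end{lemma}

We first prove an elementary inequality, which is the reason for choosing the
distribution $t^d$. Below, $I$ ranges over the $d$-element subsets of
$\{1,\ldots,m\}$.

\begin{lemma} \label{lem:coins}
If $p_1, \ldots, p_m \in [0,1]$ and exactly $N$ of these numbers are nonzero, then
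\[
    \sum_{I} ~\prod_{i \in I} p_i^{(d-1)/d} \prod_{j \notin I} (1-p_j)
        ~\le~ \frac{N}{d}.
\]
\end{lemma}

\begin{proof}
Let $A = \{i : p_i > 0\}$. Only the sets $I \subseteq A$ contribute. By the
inequality of arithmetic and geometric means,
\[
    \prod_{i \in I} p_i^{(d-1)/d}
        ~=~ \Bigg( \prod_{i \in I} ~\prod_{j \in I \setminus \{i\}} p_j \Bigg)^{1/d}
        ~\le~ \frac{1}{d} \sum_{i \in I} ~\prod_{j \in I \setminus \{i\}} p_j.
\]
After exchanging the order of summation, the sum in the lemma is therefore at most
\[
    \frac{1}{d} \sum_{i \in A} \Bigg( \sum_{I \ni i}
        ~\prod_{j \in I \setminus \{i\}} p_j \prod_{j \notin I} (1-p_j) \Bigg).
\]
Fix $i$, and for each $j \ne i$ toss an independent coin that shows heads with
probability $p_j$. The expression in parentheses is the probability of exactly
$d-1$ heads, so it is at most $1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
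For $x \in Q$, the probability that $x$ violates the $j$th inequality of $P$ is
\[
    p_j(x) ~=~ \max(\ell_j(x), 0)^d.
\]
This is nonzero exactly when $x \in C_j$. The density of $t_j$ is
$d \cdot t^{d-1}$ on $[0,1]$ and zero elsewhere, so its value at $\ell_j(x)$ is
$d \cdot p_j(x)^{(d-1)/d}$.

Fix a set $I$ for which $D_I = |\det(u_i)_{i \in I}|$ is nonzero, and let $v_I$ be
the random point determined by $\ell_i(v_I) = t_i$ for $i \in I$. The map
$x \mapsto (\ell_i(x))_{i \in I}$ is an affine bijection of $\RE^d$ whose Jacobian
determinant has absolute value $D_I/\delta^d$. Hence the density of $v_I$ at a
point $x \in Q$ is
\[
    \frac{D_I}{\delta^d} \cdot d^{\,d} \prod_{i \in I} p_i(x)^{(d-1)/d}.
\]
The point $v_I$ lies in $P$ if and only if it lies in $Q$ and satisfies the
inequalities with $j \notin I$. The variables $t_j$ with $j \notin I$ are
independent of $v_I$ and of each other. Therefore
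\begin{equation} \label{eq:tuple}
    \frac{\Pr[v_I \in P]}{D_I} ~=~ \frac{d^{\,d}}{\delta^d} \int_Q
        ~\prod_{i \in I} p_i(x)^{(d-1)/d} \prod_{j \notin I} (1-p_j(x)) \, dx.
\end{equation}

When the system is generic, the vertices of $P$ correspond one-to-one to the sets
$I$ with $D_I \ne 0$ and $v_I \in P$. So the expectation in the lemma is the sum
of Eq.~\eqref{eq:tuple} over all $I$ with $D_I \ne 0$. The integrands are
nonnegative, so including the remaining sets $I$ on the right can only increase
the sum. Applying Lemma~\ref{lem:coins} at each $x \in Q$, we obtain
\[
    \Ex\Bigg[\sum_{v \in V} \frac{1}{D(v)}\Bigg]
        ~\le~ \frac{d^{\,d}}{\delta^d} \int_Q \frac{|\{j : x \in C_j\}|}{d} \, dx
        ~=~ \frac{d^{\,d-1}}{\delta^d} \sum_{j=1}^m \vol(C_j). \qedhere
\]
\end{proof}

\subsection{Polytope Approximation} \label{s:apx}

Both sums in Eq.~\eqref{eq:cs} are now bounded, and it only remains to multiply.

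\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an outcome for which the system is generic and $\sum_v 1/D(v)$ is at most its
expectation. Then $P$ is simple and $K \subseteq P \subseteq K^+$. By
Eq.~\eqref{eq:cs}, Lemmas~\ref{lem:normals}, \ref{lem:shift}, and~\ref{lem:caps},
and Eq.~\eqref{eq:shell},
\begin{equation} \label{eq:final}
    |V|^2 ~\le~ d!\,\kappa_d \cdot \frac{d^{\,d-1}}{\delta^d}
                \cdot 2^d \vol(K^+ \setminus K)
          ~\le~ 4^d\, d!\, d^{\,d-1} \kappa_d \cdot \frac{\area(K^+)}{\eps^{d-1}}.
\end{equation}
Since $K$ has unit diameter and $\eps \le 1$, the body $K^+$ lies in a ball of
radius $2$, and so $\area(K^+) \le 2^{d-1} d\, \kappa_d$. Using
$d^d \kappa_d^2 \le (2\pi e)^d$, we get $|V|^2 \le (16\pi e)^d\, d!/\eps^{d-1}$.
By Lemma~\ref{lem:normals}, the number of nonempty faces of $P$ is at most
\[
    2^d |V| ~\le~ \frac{(8\sqrt{\pi e}\,)^d \sqrt{d!}}{\eps^{(d-1)/2}}
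            ~\le~ \frac{24^d \sqrt{d!}}{\eps^{(d-1)/2}}. \qedhere
\]
\end{proof}

\subsection{Extensions and Tightness} \label{s:extensions}

The proof of Theorem~\ref{thm:main} is complete, and the results of this
subsection are supplements to it. Eq.~\eqref{eq:final} was derived without any
assumption on the diameter of $K$ or the size of $\eps$. This yields the
area-sensitive bound. It also lets us place the polytope inside $K$, as the
construction of~\cite{AAFM22} does.

\begin{corollary} \label{cor:extensions}
Let $K \subset \RE^d$ be a convex body and let $\eps > 0$.
\begin{enumerate}
\item[(i)] If $K$ has width at least $\eps$ in every direction, then it has an
$\eps$-approximation of combinatorial complexity
$O\big(\sqrt{\area(K)}/\eps^{(d-1)/2}\big)$.
\item[(ii)] If $K$ has unit diameter and $\eps \le 1$, then it has an
$\eps$-approximation of combinatorial complexity $O(1/\eps^{(d-1)/2})$ that is
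contained in $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
By John's theorem~\cite{John}, after a translation there is an ellipsoid $E$
centered at the origin with $E \subseteq K \subseteq dE$.

In case (i), every semi-axis of $E$ has length at least $\eps/(2d)$, so
$K^+ \subseteq (1+2d)K$. Thus $\area(K^+) = O(\area(K))$, and the claim follows
from Eq.~\eqref{eq:final} and Lemma~\ref{lem:normals}.

In case (ii), let $T$ be a linear map with $T(E) = B$, so that
$B \subseteq T(K) \subseteq dB$. Applying Eq.~\eqref{eq:final} and
Lemma~\ref{lem:normals} to $T(K)$ gives a polytope $P$ with $O(1/\eps^{(d-1)/2})$
faces and $T(K) \subseteq P \subseteq (1+\eps)T(K)$. The polytope
$T^{-1}(P)/(1+\eps)$ lies between $K/(1+\eps)$ and $K$. Since $K \subseteq B$, it
is an $\eps$-approximation of $K$.
\end{proof}

Finally, a volume comparison shows that the factor $\sqrt{d!}$ cannot be avoided
by any construction that produces simple polytopes.

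\begin{lemma} \label{lem:lower}
For $0 < \eps \le 1/4$, every simple polytope that $\eps$-approximates a ball of
unit diameter has at least $12^{-d}\sqrt{d!}/\eps^{(d-1)/2}$ vertices.
\end{lemma}

\begin{proof}
Center the ball at the origin, scale by $2$, and put $\eta = 2\eps \le 1/2$. The
resulting polytope $P$ satisfies $(1-\eta)B \subseteq P \subseteq (1+\eta)B$. Its
polar $P^*$ lies between $B/(1+\eta)$ and $B/(1-\eta)$, and the facets of $P^*$
are simplices, one for each vertex of $P$. Each facet lies in a
$(d-1)$-dimensional ball of radius
\[
    r ~=~ \sqrt{(1-\eta)^{-2} - (1+\eta)^{-2}} ~=~ \frac{2\sqrt{\eta}}{1-\eta^2}.
\]
Its edges have length at most $2r$, so by Hadamard's inequality its
$(d-1)$-dimensional volume is at most $(2r)^{d-1}/(d-1)!$. Since
$\area(P^*) \ge d\,\kappa_d/(1+\eta)^{d-1}$, the number of facets is at least
\[
    d!\,\kappa_d \left(\frac{1-\eta}{4\sqrt{\eta}}\right)^{d-1}
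        ~\ge~ \frac{d!\,\kappa_d}{(12\sqrt{\eps}\,)^{d-1}}.
\]
The ball $B$ contains a cube of side $2/\sqrt{d}$, so
$\kappa_d \ge (4/d)^{d/2} \ge (e/d)^{d/2} \ge 1/\sqrt{d!}$, and the lemma follows.
\end{proof}

\section{Conclusion and Open Problems} \label{s:conclusion}

Greedy cuts followed by independent random shifts give an $\eps$-approximation
with the worst-case optimal number of faces. The argument is short because it never
has to limit how many caps meet at any one place. Only the average overlap
matters, and the greedy construction controls it.

Some questions remain. Our proof relies on the random shifts, so it does not decide
whether the constructions of Dudley and of Bronshteyn and Ivanov already have
optimal complexity, a question posed in~\cite{AAFM22}. That paper also asks whether
complexity $2^{O(d)}$ is possible for constant $\eps$. By Lemma~\ref{lem:lower}, a
positive answer would require polytopes that are not simple. Lastly, it would be
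interesting to know whether the volume-sensitive facet bound of Arya and
Mount~\cite{ArM23} extends to the total complexity, as the area-sensitive bound
does.

\end{document}
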